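\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ud}{u^{(\delta)}}
\newcommand{\err}{\mathcal{E}_\delta}

\title{The exact rate of the inviscid limit\\ for third-order nonlinear acoustic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact order of the error in the vanishing sound diffusivity limit of the Jordan--Moore--Gibson--Thompson equation, in its Westervelt and Kuznetsov forms, with fixed relaxation time. For nonzero data of any size, and on every compact interval on which the inviscid solution exists, the error in the energy norm is comparable to $\delta+\omega(\delta)$. Here $\delta$ is the diffusivity and $\omega$ is an explicit modulus of smoothness of the data. This gives a necessary and sufficient condition for the linear rate, which in the Kuznetsov case involves one derivative fewer than previously assumed. For data of amplitude $\varepsilon$, we obtain matching upper and lower bounds up to times of order $1/(\varepsilon+\delta)$.
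\end{abstract}

\section{Introduction}
This paper is concerned with the behavior, as $\delta\to0^+$, of solutions to the Jordan--Moore--Gibson--Thompson (JMGT) equation
\begin{equation}\label{JMGT}
\begin{gathered}
\tau u_{ttt}+u_{tt}-(\delta+\tau c^2)\Delta u_t-c^2\Delta u=f(u)\quad\text{in }\Om\times(0,T),\\
u|_{\partial\Om}=0,\qquad (u,u_t,u_{tt})|_{t=0}=\bu_0=(u_0,u_1,u_2),
\end{gathered}
\end{equation}
on a bounded open set $\Om\subset\R^d$, $d\le3$. The relaxation time $\tau>0$ and the speed of sound $c>0$ are fixed, and $\delta\geq0$ is the sound diffusivity. The nonlinearity is either of Westervelt type,
\begin{equation}\label{fW}
f(u)=k(uu_{tt}+u_t^2),
\end{equation}
or of Kuznetsov type,
\begin{equation}\label{fK}
f(u)=\kappa u_tu_{tt}+\sigma\nabla u\cdot\nabla u_t,
\end{equation}
with $k,\kappa,\sigma\in\R$. We write $\ud$ for the solution and $u=u^{(0)}$ for its inviscid counterpart.

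Kaltenbacher and Nikoli\'c \cite{KN} obtained the bound $\|\ud-u\|_{\mathrm E}\lesssim\delta$ in the energy norm, for small data or short times. They take the data in $H^2\times H^2\times H^1$ for \eqref{fW} and in $H^3\times H^3\times H^2$ for \eqref{fK}, with compatibility conditions on the boundary. It is natural to ask for which data and for how long this rate holds, whether it can be improved, and what replaces it when it fails.

Our main result answers these questions with one two-sided estimate. Let $T_0$ be the maximal existence time of $u$. For every $T<T_0$ and all small $\delta$, the viscous solution exists on $[0,T]$ and, unless the data vanish,
\begin{equation}\label{intro1}
\|\ud-u\|_{\mathrm E(T)}\asymp\delta+\omega(\delta).
\end{equation}
The function $\omega$ depends only on the pair $(u_0+\tau u_1,u_1+\tau u_2)$; see \eqref{omega0} and Theorem~\ref{Thm:Limit}. No smallness is assumed. For \eqref{fW}, the set $\Om$ is arbitrary and the data need only have finite energy, with $u_0$ bounded. For \eqref{fK}, we take data in $H^2\times H^s\times H^{s-1}$ with $s\ge1$ and $s>d/2$. In these classes the error is never $o(\delta)$ for nonzero data, and for both nonlinearities
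\[
\|\ud-u\|_{\mathrm E(T)}=O(\delta)\quad\Longleftrightarrow\quad \Delta(u_0+\tau u_1)\in L^2(\Om)\ \text{ and }\ u_2\in H_0^1(\Om).
\]
All fractional rates are characterized as well (Corollary~\ref{Cor:Rates}). Our second result gives the dependence on time. For data $\varepsilon\bu_0$ with $\omega\not\equiv0$,
\begin{equation}\label{intro2}
\|\ud-u\|_{\mathrm E(T)}\asymp\varepsilon\,\omega(\delta T)\qquad\text{for }1\le T\le \frac{c_0}{\varepsilon+\delta},
\end{equation}
uniformly in $\varepsilon$, $\delta$, and $T$ (Theorem~\ref{Thm:Long}). In comparison, the smallness conditions in \cite[\S4]{KN} allow $T=O(\log(1/\varepsilon))$, and the constant there is exponential in $T$.

The proofs rest on two observations. First, a dilation of time by
\begin{equation}\label{lambda}
\lambda=\lambda_\delta=\sqrt{1+\delta/(\tau c^2)}
\end{equation}
removes $\delta$ from the principal part. Hence $\ud(t)-u(\lambda t)=O(\delta)$ without loss of derivatives, and the remaining error $u(\lambda t)-u(t)$ is a time increment of a single solution. The flow preserves the size of such increments in both directions. Second, the gradient term in \eqref{fK} can be absorbed by an exponential weight in the energy, so that no bound on $\|\nabla u\|_{L^\infty}$ is needed.

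Section~\ref{Sec:Setting} reviews related work and fixes the setting. In Section~\ref{Sec:Lin}, we rescale the equation and prove the weighted estimate for its linearization. Section~\ref{Sec:Bounds} establishes well-posedness and bounds that are uniform in $\delta$. Estimates \eqref{intro1} and \eqref{intro2} are proved in Sections~\ref{Sec:Limit} and~\ref{Sec:Long}, respectively.

\section{Mathematical setting and related work}\label{Sec:Setting}
Equation \eqref{JMGT} describes finite-amplitude sound in a fluid whose heat flux obeys the Maxwell--Cattaneo law \cite{Jordan}. The unknown is the acoustic pressure in the JMGT--Westervelt equation \eqref{JMGT}, \eqref{fW}, and the velocity potential in the JMGT--Kuznetsov equation \eqref{JMGT}, \eqref{fK}. The choice $k=0$ gives the linear Moore--Gibson--Thompson (MGT) equation, which our results include.

The semigroup theory of the linear equation was developed in \cite{KLM,MMT}. We use the classical reduction, found there, to a wave equation for a combination of $u$ and $u_t$. For $\delta>0$, small solutions of the JMGT--Westervelt equation are global \cite{KLP}. Nikoli\'c and Winkler \cite{NW} construct strong solutions of this equation for large data and show that they can blow up, so $T_0$ may be finite. Blow-up for the inviscid JMGT--Kuznetsov equation on $\R^d$ is proved in \cite{CLPQ}. The limit $\tau\to0^+$ with $\delta>0$ fixed is a different problem; see \cite{BCL}.

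The work closest to ours is \cite{KN}, which is also the reference for the inviscid limit in the recent survey \cite{Survey}. Chen \cite{Chen} proves the rate $\sqrt\delta$ in $L^\infty$-type norms for a linear MGT equation with memory on $\R^d$. On bounded domains, the class $H^3\times H^3\times H^2$ is used for the gradient nonlinearity also in \cite[Theorem A.1]{MS}. We are not aware of earlier lower bounds or necessary conditions for the rate in \eqref{JMGT}.

Three of our tools have known antecedents. That $\delta$ acts as a perturbation of the wave speed is remarked in \cite[\S3]{KN}, and this suggests the dilation \eqref{lambda}. The weight is a variant of Nirenberg's exponential substitution for wave equations with a quadratic gradient term; see \cite{Klainerman}. The relation between increments of a linear group and the smoothness of its data belongs to the saturation theory of Butzer and Berens \cite{BB}.

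\subsection{Notation and auxiliary results}
We restrict to $\delta\in[0,1]$. We write $x\lesssim y$ for $x\le Cy$ with $C$ independent of $\delta$, and $x\asymp y$ if also $y\lesssim x$. The norm and inner product of $L^2(\Om)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. We make the following assumption on the domain.
\begin{itemize}
\item[($A_1$)] $\Om\subset\R^d$ is open and bounded, $d\in\{1,2,3\}$. For the nonlinearity \eqref{fK}, it is in addition of class $C^{1,1}$ or convex.
\end{itemize}
Let $A=-c^2\Delta$ with Dirichlet conditions, so that $D(A)=\{w\in H_0^1(\Om):\Delta w\in L^2(\Om)\}$. Let $(\chi_j)$ be an orthonormal basis with $A\chi_j=\mu_j^2\chi_j$, $\mu_j>0$. We put $X^s=D(A^{s/2})$ and $\|w\|_s=\|A^{s/2}w\|$. On $C^{1,1}$ or convex domains, $X^s\hookrightarrow H^s(\Om)$ for $0\le s\le2$, by elliptic regularity \cite{Grisvard} and interpolation. Define
\[
Y=\begin{cases}H_0^1(\Om)\cap L^\infty(\Om)&\text{for \eqref{fW}},\\ X^2&\text{for \eqref{fK}},\end{cases}
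\qquad\qquad \cH=Y\times H_0^1(\Om)\times L^2(\Om).
\]
In both cases $Y\hookrightarrow L^\infty(\Om)$ and $A^{-1}:L^2(\Om)\to Y$ is bounded. On an arbitrary $\Om$, the latter follows by comparison with the Dirichlet problem on a ball containing $\Om$. We write $\bu=(u,u_t,u_{tt})$, and the energy norm is
\[
\|u\|_{\mathrm E(T)}=\max_{0\le t\le T}\bigl(\|u(t)\|_1+\|u_t(t)\|_1+\|u_{tt}(t)\|\bigr).
\]

We distinguish two cases. \emph{Case} (S) comprises \eqref{fW}, and \eqref{fK} with $d=1$. Here the problem is semilinear, in the sense that $f$ is a bounded quadratic map $\cH\to L^2(\Om)$. \emph{Case} (G) is the gradient nonlinearity \eqref{fK} with $d\in\{2,3\}$. The assumption on the data is as follows.
\begin{itemize}
\item[($A_2$)] $\bu_0\in\cH$. In case (G), also $(u_1,u_2)\in X^{1+\theta}\times X^\theta$ for some $\theta\in(\frac d2-1,1)$.
\end{itemize}
In case (G), fix $\beta\in(\frac d2-1,\theta)$, and let $q=d/\beta$ and $\frac1r=\frac12-\frac1q$. Then $d<r<\infty$, and $q<6$ if $d=3$. Consequently,
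\begin{equation}\label{emb}
X^\beta\hookrightarrow L^r,\qquad X^1\hookrightarrow L^q,\qquad X^{1+\beta}\hookrightarrow W^{1,r}\hookrightarrow C(\overline\Om),\qquad X^2\hookrightarrow W^{1,q},
\end{equation}
and the embeddings into $C(\overline\Om)$ and $W^{1,q}$ are compact. The phase space $\cX$ is $\cH$ in case (S), and $X^2\times X^{1+\beta}\times X^\beta$ in case (G). A \emph{solution} on $[0,T]$ is a function $u$ with $\bu\in C([0,T];\cX)$ that takes the initial values and satisfies the equation in the sense of distributions.

For a pair $Z=(z_0,z_1)\in X^1\times X^0$, set
\[
|Z_j|^2=\mu_j^2(z_0,\chi_j)^2+(z_1,\chi_j)^2,\qquad |Z|_s^2=\sum_j\mu_j^{2s}|Z_j|^2,\qquad |Z|=|Z|_0,
\]
\[
\omega(h;Z)=\Bigl(\sum_j\min\{1,h\mu_j\}^2|Z_j|^2\Bigr)^{1/2},\qquad [Z]_\theta=\sup_{h>0}h^{-\theta}\omega(h;Z).
\]
The function $\omega(\cdot\,;Z)$ is nondecreasing, is bounded by $|Z|$, and tends to zero as $h\to0^+$. Moreover, $\omega(Lh;Z)\le L\omega(h;Z)$ for $L\ge1$, and $[Z]_\theta\le|Z|_\theta$. The modulus in \eqref{intro1} is
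\begin{equation}\label{omega0}
\omega(h)=\omega\bigl(h;(u_0+\tau u_1,\,u_1+\tau u_2)\bigr).
\end{equation}
Let $S(t)$ be the group of the equation $z_{tt}+Az=0$ on $X^1\times X^0$. It rotates the $j$th mode by the angle $\mu_jt$, and so preserves $|\cdot|$ and $\omega(h;\cdot)$.

\begin{lemma}\label{Lem:omega}
For $h>0$ and $0<\beta<\theta<1$,
\begin{gather}
\tfrac12\omega(h;Z)\le\max_{0\le s\le h}|(S(s)-I)Z|\le2\omega(h;Z),\label{modulus}\\
|Z|_\beta\lesssim|Z|^{1-\beta/\theta}[Z]_\theta^{\beta/\theta}.\label{interp}
\end{gather}
\end{lemma}
\begin{proof}
We have $|(S(s)-I)Z|^2=\sum_j4\sin^2(\mu_js/2)|Z_j|^2$, which gives the upper bound in \eqref{modulus}. For the lower bound, average over $s\in(0,h)$ and use $2(1-\frac{\sin x}{x})\ge\frac14\min\{1,x^2\}$. Next, $\sum_{\mu_j\ge L}|Z_j|^2\le L^{-2\theta}[Z]_\theta^2$ for every $L>0$. Dyadic summation gives $|Z|_\beta\lesssim L^\beta|Z|+L^{\beta-\theta}[Z]_\theta$, and optimizing in $L$ yields \eqref{interp}.
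\end{proof}

For a triple $U=(v,Z)\in\cH$, we put $N(U)=\|U\|_\cH$ in case (S) and $N(U)=\|U\|_\cH+[Z]_\theta$ in case (G). By \eqref{interp}, there is $\nu\in(0,1]$ such that
\begin{equation}\label{interpX}
\|U\|_\cX\lesssim\|U\|_\cH^\nu N(U)^{1-\nu}\le N(U).
\end{equation}

\section{The rescaled equation and its linearization}\label{Sec:Lin}
Let $v(t)=\ud(t/\lambda)$ with $\lambda$ from \eqref{lambda}, and denote derivatives in the new time by primes. Set
\[
\alpha=\frac1{\tau\lambda},\qquad a=\frac1{\tau\lambda^3},\qquad z=v'+av,\qquad Z=(z,z'),\qquad U=(v,Z).
\]
Since $\delta+\tau c^2=\tau c^2\lambda^2$, the left-hand side of \eqref{JMGT} equals $\tau\lambda^3(v'''+\alpha v''+Av'+aAv)$. Thus \eqref{JMGT} is equivalent to
\begin{equation}\label{system}
v'+av=z,\qquad z''+Az=g_\delta(U),
\end{equation}
where
\begin{equation}\label{g}
g_\delta(U)=(a-\alpha)v''+\begin{cases}\frac{k}{\tau\lambda}\bigl(vv''+(v')^2\bigr)&\text{for \eqref{fW}},\\[1mm]
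\frac\kappa\tau(Jv')v''+\sigma_\delta\nabla(Jv)\cdot\nabla v'&\text{for \eqref{fK}}.\end{cases}
\end{equation}
Here $\sigma_\delta=\sigma/(\tau\lambda^2)$, $J=I$, and $v'$, $v''$ stand for $z-av$ and $z'-az+a^2v$. All coefficients are Lipschitz in $\delta$, and $|a-\alpha|\lesssim\delta$. The original variables are recovered from
\begin{equation}\label{Lambda}
\bu^{(\delta)}(t)=\Lambda_\delta U(\lambda t),\qquad\Lambda_\delta U=(v,\lambda v',\lambda^2v'').
\end{equation}
The maps $\Lambda_\delta^{\pm1}$ are bounded, and Lipschitz in $\delta$, for each of the norms $\|\cdot\|_\cH$, $\|\cdot\|_\cX$, and $N$.

To construct solutions in case (G), we also allow $J=J_n$, the extension by zero followed by convolution with a standard mollifier at scale $1/n$. It does not increase $L^p$ norms, and it commutes with $\nabla$ on $H_0^1(\Om)$. By \eqref{emb}, in all cases and uniformly in $J$,
\begin{equation}\label{gbound}
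\|g_\delta(U)\|\lesssim(\|U\|_\cX+\delta)\|U\|_\cH.
\end{equation}
For fixed $n$, the quadratic part of $g_\delta$ is bounded from $\cH$ to $L^2(\Om)$. This is the only property of case (S) that we use. The regularized system can therefore also be treated as an instance of case (S), with constants depending on $n$.

Differences of solutions satisfy a linear system of the form
\begin{equation}\label{linear}
w'+aw=\zeta+F_1,\qquad\zeta''+A\zeta=\nabla\phi\cdot\nabla\zeta+F_2.
\end{equation}
The point of the next result is that $\nabla\phi$ need not be bounded.

\begin{proposition}\label{Prop:Lin}
In case \textup{(S)}, let $\phi=0$. In case \textup{(G)}, let $\phi\in C([0,T];W^{1,q})\cap C^1([0,T];W^{1,r})$ with $\|\phi(t)\|_{W^{1,r}}\le K$ and $\|\phi'(t)\|_{W^{1,r}}\le M$. Suppose that $W=(w,\zeta,\zeta')\in C([0,T];\cX)$ solves \eqref{linear} with $F_1\in C([0,T];Y)$ and $F_2\in C([0,T];L^2)$. Set
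\[
D(t)=\Bigl(\int_\Om e^{\phi/c^2}\bigl(|\zeta'|^2+c^2|\nabla\zeta|^2\bigr)\dd x\Bigr)^{1/2}.
\]
Then $D\asymp|(\zeta,\zeta')|$ and, for $0\le t_1\le t\le T$,
\begin{align}
|D(t)-D(t_1)|&\lesssim\int_{t_1}^t\bigl(MD+\|F_2\|\bigr)\dd s,\label{linD}\\
\|W(t)\|_\cH&\lesssim\|W(0)\|_\cH+\int_0^t\bigl(M\|W\|_\cH+\|F_1\|_Y+\|F_2\|\bigr)\dd s.\label{linW}
\end{align}
The constants depend on $K$, but not on $M$, $T$, or $\delta$.
\end{proposition}
\begin{proof}
The weight $\rho=e^{\phi/c^2}$ satisfies $\rho\asymp1$, $|\rho'|\lesssim M\rho$, and $c^2\nabla\rho=\rho\nabla\phi$. Let $\Pi_n$ be the orthogonal projection onto the span of $\chi_1,\dots,\chi_n$, and let $\zeta_n=\Pi_n\zeta$. Testing the projected equation with $\rho\zeta_n'$ gives
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int_\Om\rho\bigl(|\zeta_n'|^2+c^2|\nabla\zeta_n|^2\bigr)\dd x
&=\int_\Om\rho'\bigl(|\zeta_n'|^2+c^2|\nabla\zeta_n|^2\bigr)\dd x\\
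&\quad+2\bigl(\rho\zeta_n',\,\Pi_n(\nabla\phi\cdot\nabla\zeta+F_2)-\nabla\phi\cdot\nabla\zeta_n\bigr).
\end{align*}
In case (G), $\nabla\phi\in C([0,T];L^q)$ and $\nabla\zeta_n\to\nabla\zeta$ in $C([0,T];L^r)$. The two terms containing $\nabla\phi$ therefore cancel in the limit, and
\[
(D^2)'=\int_\Om\rho'\bigl(|\zeta'|^2+c^2|\nabla\zeta|^2\bigr)\dd x+2(\rho\zeta',F_2).
\]
This implies \eqref{linD}.

Denote the right-hand side of \eqref{linW} by $B(t)$; it is nondecreasing. By \eqref{linD}, $|(\zeta,\zeta')(t)|\lesssim B(t)$. Since $a$ is bounded away from zero, the first equation in \eqref{linear} then gives $\|w(t)\|_1\lesssim B(t)$. To estimate $w$ in $Y$, we introduce
\[
y=w+A^{-1}(\zeta'-\nabla\phi\cdot\nabla w).
\]
In case (G), both $\phi$ and $w$ lie in $C([0,T];W^{1,q})\cap C^1([0,T];W^{1,r})$, so the product rule for $\nabla\phi\cdot\nabla w$ holds in $L^2(\Om)$. By \eqref{linear},
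\[
y'+ay=F_1+A^{-1}\bigl(a\zeta'+F_2-\nabla\phi'\cdot\nabla w-\nabla\phi\cdot\nabla F_1\bigr).
\]
We have $\|\nabla\phi'\cdot\nabla w\|\lesssim M\|w\|_Y$, $\|\nabla\phi\cdot\nabla F_1\|\lesssim\|F_1\|_Y$, and
\[
\int_0^tae^{-a(t-s)}\|\zeta'(s)\|\dd s\lesssim B(t).
\]
Hence $\|y(t)\|_Y\lesssim B(t)$, which finishes case (S). In case (G), the compactness of $X^2\hookrightarrow W^{1,q}$ and Ehrling's inequality give
\[
\|A^{-1}(\nabla\phi\cdot\nabla w)\|_2\le K\|\nabla w\|_{L^q}\le\tfrac12\|w\|_2+C(K)\|w\|_1,
\]
and again $\|w(t)\|_Y\lesssim B(t)$.
\end{proof}

\section{Uniform bounds for the JMGT--Westervelt and JMGT--Kuznetsov equations}\label{Sec:Bounds}
In the next two lemmas, we consider solutions $U\in C([0,T];\cX)$ of \eqref{system} such that
\begin{equation}\label{MK}
\|U(t)\|_\cX\le M\quad\text{and, in case (G),}\quad\|v(t)\|_{W^{1,r}}\le K\qquad(0\le t\le T).
\end{equation}
One can always take $K\lesssim M$. The letter $\Gamma$ stands for a quantity of the form
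\[
\Gamma=Ce^{C(M+\delta)T},
\]
where $C\geq1$ may change from line to line. It depends on $K$, but not on $M$, $T$, $\delta$, or $J$.

\begin{lemma}\label{Lem:Lip}
Let $U_1$ and $U_2$ satisfy \eqref{MK} and solve \eqref{system} with parameters $\delta_1,\delta_2\le\delta$ and the same $J$. In the equation for $z_2$, allow an additional source $F\in C([0,T];L^2)$. Then
\[
\max_{[0,T]}\|U_1-U_2\|_\cH\le\Gamma\Bigl(\|U_1(0)-U_2(0)\|_\cH+|\delta_1-\delta_2|\,TM(1+M)+\int_0^T\|F\|\dd s\Bigr).
\]
\end{lemma}
\begin{proof}
Let $\phi=\sigma_{\delta_1}Jv_1$ in case (G) and $\phi=0$ in case (S). The difference $W=U_1-U_2$ solves \eqref{linear} with $a=a_1$, $F_1=(a_2-a_1)v_2$, and
\[
F_2=\bigl[g_{\delta_1}(U_1)-g_{\delta_1}(U_2)-\nabla\phi\cdot\nabla\zeta\bigr]+\bigl[g_{\delta_1}(U_2)-g_{\delta_2}(U_2)\bigr]-F.
\]
The norm of $F_1$ in $Y$ and that of the second bracket in $L^2(\Om)$ are $\lesssim|\delta_1-\delta_2|M(1+M)$. We claim that
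\begin{equation}\label{bracket}
\|g_{\delta_1}(U_1)-g_{\delta_1}(U_2)-\nabla\phi\cdot\nabla\zeta\|\lesssim(M+\delta)\|W\|_\cH.
\end{equation}
This is immediate in case (S). In case (G), form $v_i'$ and $v_i''$ from $U_i$ with $a=a_1$, and put $\dot w=\zeta-aw$ and $\ddot w=\zeta'-a\dot w$. The function in \eqref{bracket} equals
\[
(a_1-\alpha_1)\ddot w+\frac\kappa\tau\bigl((Jv_1')\ddot w+(J\dot w)v_2''\bigr)+\sigma_{\delta_1}\bigl(\nabla Jw\cdot\nabla v_2'-a\nabla Jv_1\cdot\nabla w\bigr).
\]
The $L^2$ norms of the four products are at most
\[
\|v_1'\|_{L^\infty}\|\ddot w\|,\qquad\|\dot w\|_{L^q}\|v_2''\|_{L^r},\qquad\|\nabla w\|_{L^q}\|\nabla v_2'\|_{L^r},\qquad\|\nabla v_1\|_{L^r}\|\nabla w\|_{L^q},
\]
so \eqref{bracket} follows from \eqref{emb}. Since $\|\phi\|_{W^{1,r}}\lesssim K$ and $\|\phi'\|_{W^{1,r}}\lesssim M$, we conclude by \eqref{linW} and Gronwall's inequality.
\end{proof}

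We next compare a solution with its own translates in time. This provides both sides of the error estimate, and it also propagates fractional regularity.

\begin{lemma}\label{Lem:Incr}
Let $U$ solve \eqref{system} and satisfy \eqref{MK}, and let $G=(1+M)\max_{[0,T]}\|U\|_\cH$. For $0\le t\le t+h\le T$,
\begin{align}
\|U(t+h)-U(t)\|_\cH&\le\Gamma\bigl(|(S(h)-I)Z(0)|+hG\bigr),\label{incrUp}\\
|(S(h)-I)Z(0)|&\le\Gamma\bigl(|Z(t+h)-Z(t)|+hG\bigr).\label{incrLow}
\end{align}
Furthermore, $\|U(t)\|_\cH\le\Gamma\|U(0)\|_\cH$ and, for every $\theta\in(0,1)$,
\begin{equation}\label{propagation}
\|U(t)\|_\cH+[Z(t)]_\theta\le\Gamma\bigl(1+(1+M)\min\{1,T\}^{1-\theta}\bigr)\bigl(\|U(0)\|_\cH+[Z(0)]_\theta\bigr).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{gbound}, $\|g_\delta(U)\|\lesssim G$, and Duhamel's formula gives
\begin{equation}\label{Duhamel}
|Z(t+h)-S(h)Z(t)|\lesssim hG.
\end{equation}
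The function $m=v+A^{-1}z'$ satisfies
\begin{equation}\label{m}
m'=-av+A^{-1}g_\delta(U).
\end{equation}
Thus $\|m(t+h)-m(t)\|_Y\lesssim hG$, and so $W=U(\cdot+h)-U$ obeys
\begin{equation}\label{WbyZ}
\|W(t)\|_\cH\lesssim|Z(t+h)-Z(t)|+hG.
\end{equation}
As in the proof of Lemma~\ref{Lem:Lip}, $W$ solves \eqref{linear}, now with $F_1=0$. By \eqref{bracket} and \eqref{WbyZ}, $\|F_2\|\lesssim(M+\delta)(D+hG)$. According to \eqref{linD}, the function $\Theta=D+hG$ is then Lipschitz, with $|\Theta'|\lesssim(M+\delta)\Theta$ almost everywhere. Hence
\[
\Gamma^{-1}\Theta(0)\le\Theta(t)\le\Gamma\Theta(0).
\]
We have $\Theta(t)\asymp|Z(t+h)-Z(t)|+hG$ and, by \eqref{Duhamel}, $\Theta(0)\asymp|(S(h)-I)Z(0)|+hG$. Together with \eqref{WbyZ}, this proves \eqref{incrUp} and \eqref{incrLow}.

The bound on $\|U(t)\|_\cH$ is Lemma~\ref{Lem:Lip} with $U_2=0$. For \eqref{propagation}, we show that for all $h>0$ and $t\le T$,
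\begin{equation}\label{omegat}
\omega(h;Z(t))\le\Gamma\bigl(\omega(h;Z(0))+\min\{h,t\}G\bigr).
\end{equation}
If $h\ge t$, this follows from $|Z(t)-S(t)Z(0)|\lesssim tG$. If $h<t$, then \eqref{Duhamel} gives
\[
|(S(s)-I)Z(t)|\le|Z(t)-Z(t-s)|+CsG\qquad(0\le s\le h),
\]
and we apply \eqref{incrUp} and \eqref{modulus}. For $h\le1$, we multiply \eqref{omegat} by $h^{-\theta}$ and use $h^{-\theta}\min\{h,t\}\le\min\{1,T\}^{1-\theta}$ and $G\le(1+M)\Gamma\|U(0)\|_\cH$. For $h\ge1$, we use $\omega(h;Z(t))\le|Z(t)|$. This yields \eqref{propagation}.
\end{proof}

\begin{theorem}\label{Thm:WP}
Let \textup{($A_1$)} and \textup{($A_2$)} hold. For each $\delta\in[0,1]$, problem \eqref{JMGT} has a unique maximal solution, $\bu^{(\delta)}\in C([0,T_\delta);\cX)$, with $T_\delta\in(0,\infty]$. If $T_\delta<\infty$, then $\|\bu^{(\delta)}(t)\|_\cX$ is unbounded as $t\to T_\delta$.
\end{theorem}
\begin{proof}
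We work with \eqref{system} and $U(0)=\Lambda_\delta^{-1}\bu_0$, for which $N(U(0))<\infty$. Uniqueness follows from Lemma~\ref{Lem:Lip}.

In case (S), we use the unknowns $(m,Z)\in\cH$ and replace the first equation in \eqref{system} by the equivalent equation \eqref{m}, with $v=m-A^{-1}z'$. The resulting system is a perturbation of the strongly continuous group $(m,Z)\mapsto(m,S(t)Z)$ by a map $\cH\to\cH$ that is Lipschitz on bounded sets. Such a system has a unique mild solution, which continues as long as its norm stays bounded \cite[Theorem 6.1.4]{Pazy}. This proves the claim.

In case (G), suppose that $N(U(0))\le R$. The argument just given yields a maximal $\cH$-valued solution $U_n$ of the system with $J=J_n$. By \eqref{propagation}, applied as in case (S), $[Z_n]_\theta$ is locally bounded. By \eqref{interpX}, $U_n$ is therefore continuous in $\cX$, and the estimates of case (G), which are uniform in $n$, apply to it.

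Choose $K=K(R)\ge\|v(0)\|_{W^{1,r}}+1$. Let $M\geq1$, and suppose that $\|U_n\|_\cX\le M$ on $[0,t]$, where $t\le T_*$. We have $\|v_n'\|_{W^{1,r}}\lesssim M$. We can thus choose $T_*=T_*(M)\le1$ so small that $\|v_n\|_{W^{1,r}}\le K$ on $[0,t]$ and $(1+M)T_*^{1-\theta}\le1$. Then \eqref{propagation} and \eqref{interpX} give
\[
\|U_n\|_\cX+N(U_n)\le C_1(R)\quad\text{on }[0,t],
\]
with $C_1(R)$ independent of $M$ and $n$. Fix $M=2C_1(R)+1$. By continuity, each $U_n$ exists on $[0,T_*]$ and satisfies this bound there.

The function $U_l$ solves the system for $J_n$ with the additional source
\[
F_{l,n}=\frac\kappa\tau\bigl((J_l-J_n)v_l'\bigr)v_l''+\sigma_\delta\nabla(J_l-J_n)v_l\cdot\nabla v_l'.
\]
By \eqref{emb}, the functions $v_l'(t)$ lie in a fixed compact set of continuous functions vanishing on $\partial\Om$, and the $\nabla v_l(t)$ lie in a fixed compact subset of $L^q$. On these sets, $J_n\to I$ uniformly. Since $\|v_l''\|$ and $\|\nabla v_l'\|_{L^r}$ are bounded, $F_{l,n}\to0$ in $C([0,T_*];L^2)$ as $l,n\to\infty$. By Lemma~\ref{Lem:Lip}, $(U_n)$ is a Cauchy sequence in $C([0,T_*];\cH)$, and by \eqref{interpX} also in $C([0,T_*];\cX)$. Its limit solves \eqref{system} with $J=I$.

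Finally, if a solution is bounded in $\cX$ on a finite interval, then $N(U)$ is bounded there by \eqref{propagation}. Since $T_*$ depends only on $R$, the solution can be continued.
\end{proof}

By \eqref{propagation} and \eqref{interpX}, the time $T_\delta$ does not depend on the choice of $\beta$. From now on $J=I$, and $U^{(\delta)}$ denotes the solution of \eqref{system} with $U^{(\delta)}(0)=\Lambda_\delta^{-1}\bu_0$.

\begin{proposition}\label{Prop:Stab}
Let \textup{($A_1$)} and \textup{($A_2$)} hold. For all $M,T>0$, there is $\delta_*>0$ with the following property. If $U^{(\delta_1)}$ exists on $[0,T]$ with $\|U^{(\delta_1)}\|_\cX\le M$, and $|\delta_1-\delta_2|\le\delta_*$, then $U^{(\delta_2)}$ exists on $[0,T]$ with $\|U^{(\delta_2)}\|_\cX\le M+1$.
\end{proposition}
\begin{proof}
The bound holds strictly at $t=0$ if $\delta_*$ is small. On any interval $[0,t]\subset[0,T]$ on which it holds, Lemma~\ref{Lem:Lip} gives $\|U^{(\delta_1)}-U^{(\delta_2)}\|_\cH\le C\delta_*$, and Lemma~\ref{Lem:Incr} gives $N(U^{(\delta_i)})\le C$. Here $C$ depends only on $M$, $T$, and the data. By \eqref{interpX},
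\[
\|U^{(\delta_1)}-U^{(\delta_2)}\|_\cX\le C\delta_*^\nu\le\tfrac12
\]
for small $\delta_*$. The claim follows by continuity and Theorem~\ref{Thm:WP}.
\end{proof}

\begin{remark}[Boundary compatibility for the Kuznetsov nonlinearity]
In the arXiv version of \cite[\S6]{KN}, solutions are sought in a class in which $u_{ttt}$, $u_{tt}$, $\Delta u_t$, and $\Delta u$ all belong to $H_0^1(\Om)$. Taking traces in the equation then forces $\sigma\,\partial_{\mathbf n}u\,\partial_{\mathbf n}u_t=0$ on $\partial\Om$. For $\sigma\ne0$, this fails at $t=0$ if, for example, $\Om$ is a ball and $u_0=u_1$ is a nonzero multiple of the first eigenfunction. That class therefore cannot contain the solution for all small data. Theorem~\ref{Thm:WP} involves no such condition, and Corollary~\ref{Cor:Rates} below confirms the linear rate stated in \cite{KN} for all data considered there.
\end{remark}

\section{The inviscid limit up to the maximal existence time}\label{Sec:Limit}
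We abbreviate $\err(T)=\|\ud-u\|_{\mathrm E(T)}$. The following estimates will be used both for large data and for long times.

\begin{lemma}\label{Lem:Error}
Suppose that $U^{(0)}$ and $U^{(\delta)}$ exist and satisfy \eqref{MK} on $[0,\lambda T]$, where $\lambda=\lambda_\delta$. Put $\eta=\delta(1+T)M(1+M)$. Then
\begin{gather}
\max_{0\le t\le T}\|\bu^{(\delta)}(t)-\bu(\lambda t)\|_\cH\le\Gamma\eta,\label{retimed}\\
\err(T)\le\Gamma\bigl(\omega(\delta T)+\eta\bigr),\qquad\omega(\delta T)\le\Gamma\bigl(\err(T)+\eta\bigr).\label{twosided}
\end{gather}
Moreover, for each $j$ there is a constant $C_j$, independent of $M$, $T$, and $\delta$, such that
\begin{equation}\label{mode}
\delta\max_{0\le t\le T}\Bigl|\int_0^te^{i\mu_js}(\ud_t(s),\chi_j)\dd s\Bigr|\le C_j(1+MT)\,\err(T).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{Lambda},
\[
\bu^{(\delta)}(t)-\bu(\lambda t)=\Lambda_\delta(U^{(\delta)}-U^{(0)})(\lambda t)+(\Lambda_\delta-\Lambda_0)U^{(0)}(\lambda t).
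\]
Since $\|U^{(\delta)}(0)-U^{(0)}(0)\|_\cH\lesssim\delta M$, Lemma~\ref{Lem:Lip} gives \eqref{retimed}.

Next, let $h=(\lambda-1)t$, so that $\bu(\lambda t)-\bu(t)=\Lambda_0(U^{(0)}(t+h)-U^{(0)}(t))$. The norm of this vector in $X^1\times X^1\times X^0$ is bounded above by a multiple of $\|U^{(0)}(t+h)-U^{(0)}(t)\|_\cH$ and below by a multiple of $|Z^{(0)}(t+h)-Z^{(0)}(t)|$. We apply \eqref{incrUp} and \eqref{incrLow}, noting that $hG\lesssim\eta$. As $t$ runs through $[0,T]$, the increment $h$ runs through all of $[0,(\lambda-1)T]$. Since $\tau Z^{(0)}(0)=(u_0+\tau u_1,u_1+\tau u_2)$ and $\lambda-1\asymp\delta$, estimate \eqref{modulus} gives
\[
\max_{0\le h\le(\lambda-1)T}|(S(h)-I)Z^{(0)}(0)|\asymp\omega(\delta T).
\]
Combined with \eqref{retimed}, this proves \eqref{twosided}.

For \eqref{mode}, let $\bar u=\ud-u$ and $y=(\tau\bar u_t+\bar u,\chi_j)$. Then $y(0)=y_t(0)=0$ and
\[
y_{tt}+\mu_j^2y=-\delta\frac{\mu_j^2}{c^2}(\ud_t,\chi_j)+(f(\ud)-f(u),\chi_j).
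\]
We have $\chi_j\in L^\infty(\Om)$ and, by the Cauchy--Schwarz inequality, $\|f(\ud)-f(u)\|_{L^1}\lesssim M\err(T)$. Multiply the equation by $e^{i\mu_js}$ and integrate over $(0,t)$. The left-hand side becomes $e^{i\mu_jt}(y_t-i\mu_jy)(t)$, whose modulus is at most $C_j\err(T)$. This gives \eqref{mode}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{Thm:Limit}
Let \textup{($A_1$)} and \textup{($A_2$)} hold, let $\bu_0\ne0$, and let $0<T<T_0$. Then there are $\delta_0,C>0$ such that, for $0<\delta\le\delta_0$, we have $T_\delta>T$ and
\begin{equation}\label{main}
C^{-1}\bigl(\delta+\omega(\delta)\bigr)\le\|\ud-u\|_{\mathrm E(T)}\le C\bigl(\delta+\omega(\delta)\bigr).
\end{equation}
After the dilation of time, the rate is linear for all such data:
\begin{equation}\label{mainretimed}
\max_{0\le t\le T}\|\bu^{(\delta)}(t)-\bu(\lambda_\delta t)\|_\cH\le C\delta.
\end{equation}
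Conversely, let $T>0$ be arbitrary. If, for some sequence $\delta_n\to0^+$, the solutions $\bu^{(\delta_n)}$ exist on $[0,T]$ and are bounded in $C([0,T];\cX)$, then $T<T_0$.
\end{theorem}
\begin{proof}
Fix $T'\in(T,T_0)$. For small $\delta$, we have $\lambda T\le T'$, and by Proposition~\ref{Prop:Stab}, $U^{(\delta)}$ exists and is uniformly bounded in $\cX$ on $[0,T']$. In particular, $T_\delta>T$. Lemma~\ref{Lem:Error} applies with $\Gamma\lesssim1$, $\eta\lesssim\delta$, and $\omega(\delta T)\asymp\omega(\delta)$. It yields \eqref{mainretimed}, the upper bound in \eqref{main}, and
\[
\omega(\delta)\lesssim\err(T)+\delta.
\]

It remains to show that $\delta\lesssim\err(T)$. If $u_t$ vanished on $[0,T]$, the equation would reduce to $\Delta u=0$, and the data would be zero. Hence $(u_t,\chi_j)\not\equiv0$ on $[0,T]$ for some $j$. Since $\err(T)\to0$, the maximum in \eqref{mode} converges to
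\[
\max_{0\le t\le T}\Bigl|\int_0^te^{i\mu_js}(u_t(s),\chi_j)\dd s\Bigr|>0,
\]
and the lower bound follows.

For the converse, the $U^{(\delta_n)}$ are uniformly bounded in $\cX$ on $[0,T]$, because $\lambda\ge1$. Proposition~\ref{Prop:Stab}, with $\delta_1=\delta_n$ and $\delta_2=0$, shows that $u$ exists on the closed interval $[0,T]$.
\end{proof}

\begin{corollary}\label{Cor:Rates}
Under the assumptions of Theorem~\ref{Thm:Limit}, the following hold as $\delta\to0^+$.
\begin{itemize}
\item[\textup{(i)}] $\err(T)\to0$, and $\liminf\err(T)/\delta>0$.
\item[\textup{(ii)}] $\err(T)=O(\delta)$ if and only if $u_0+\tau u_1\in D(A)$ and $u_2\in H_0^1(\Om)$.
\item[\textup{(iii)}] For $0<\vartheta<1$, $\err(T)=O(\delta^\vartheta)$ if and only if $[(u_0+\tau u_1,u_1+\tau u_2)]_\vartheta<\infty$. In particular, this rate holds if $\bu_0\in X^{1+\vartheta}\times X^{1+\vartheta}\times X^\vartheta$.
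\item[\textup{(iv)}] In case \textup{(S)}, the convergence can be arbitrarily slow. For every positive function $\gamma(\delta)\to0$, there are data in $\cH$ with $\limsup\err(T)/\gamma(\delta)=\infty$.
\end{itemize}
\end{corollary}
\begin{proof}
Parts (i) and (iii) are read off from \eqref{main}. By monotone convergence, $\omega(h;Z)/h\to|Z|_1\in[0,\infty]$ as $h\to0^+$. Since $u_1\in H_0^1(\Om)$, this gives (ii). For (iv), choose an increasing sequence $j_n$ with $\gamma(1/\mu_{j_n})\le4^{-n}$, and let $\bu_0=(0,0,\sum_n2^{-n}\chi_{j_n})$. Then $\omega(1/\mu_{j_n})\ge\tau2^{-n}$.
\end{proof}

\begin{remark}[Regularity required for the linear rate]
For the JMGT--Kuznetsov equation, all data in $D(A)\times D(A)\times H_0^1(\Om)$ satisfy ($A_2$). By (ii), these are exactly the data in ($A_2$) for which the rate is linear. For the JMGT--Westervelt equation, the same class, which is the one used in \cite{KN}, is sharp among data with $u_0\in D(A)$. It is not necessary in general. For instance, the rate is linear for $\bu_0=(u_0,-u_0/\tau,0)$ with any $u_0\in H_0^1(\Om)\cap L^\infty(\Om)$.
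\end{remark}

\section{The inviscid limit on long time intervals}\label{Sec:Long}
The exponent in $\Gamma$ is proportional to $M+\delta$. For small data, the preceding estimates therefore remain uniform up to times of order $1/(M+\delta)$.

\begin{theorem}\label{Thm:Long}
Let \textup{($A_1$)} and \textup{($A_2$)} hold, and let $(u_0+\tau u_1,u_1+\tau u_2)\ne0$. Define $\omega$ by \eqref{omega0}. There are $c_0,C>0$ such that, whenever $\varepsilon,\delta>0$, $T\ge1$, and $(\varepsilon+\delta)T\le c_0$, the solutions $\ud$ and $u$ with initial data $\varepsilon\bu_0$ exist on $[0,T]$ and satisfy
\[
C^{-1}\varepsilon\,\omega(\delta T)\le\|\ud-u\|_{\mathrm E(T)}\le C\varepsilon\,\omega(\delta T).
\]
In particular, the error is comparable to $\varepsilon\delta T$ if $u_0+\tau u_1\in D(A)$ and $u_2\in H_0^1(\Om)$.
\end{theorem}
\begin{proof}
All constants in this proof are independent of $\varepsilon$, $\delta$, and $T$. Let $U$ be $U^{(0)}$ or $U^{(\delta)}$, so that $N(U(0))\lesssim\varepsilon$. Let $L\ge1$ and $c_0\le1/L$, and suppose that $\|U\|_\cX\le M=L\varepsilon$ on $[0,t]\subset[0,\lambda T]$. Then $M\le1$ and $(M+\delta)T\le1$, so $K$ and $\Gamma$ are bounded independently of $L$. By Lemma~\ref{Lem:Incr} and \eqref{interpX}, $\|U\|_\cX\le C_1\varepsilon$ on $[0,t]$, with $C_1\ge1$ independent of $L$. We take $L=2C_1$. By continuity and Theorem~\ref{Thm:WP}, both solutions exist and satisfy this bound on $[0,\lambda T]$.

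Now \eqref{twosided} reads
\[
\err(T)\lesssim\varepsilon\omega(\delta T)+\varepsilon\delta T,\qquad\varepsilon\omega(\delta T)\lesssim\err(T)+\varepsilon\delta T.
\]
Since $\delta T\le1$, we have $\delta T\omega(1)\le\omega(\delta T)$, where $\omega(1)>0$. This proves the upper bound. For the lower bound, it suffices to show that $\varepsilon\delta T\lesssim\err(T)$.

Choose $j$ such that the $j$th mode of $(u_0+\tau u_1,u_1+\tau u_2)$ is nonzero. The function $\xi=\varepsilon^{-1}(\ud,\chi_j)$ satisfies
\[
(\tau\partial_t+1)(\partial_t^2+\mu_j^2)\xi=O(\varepsilon+\delta)\quad\text{uniformly on }[0,T].
\]
The solution of the homogeneous equation with the same initial values is
\[
\xi^0(t)=be^{-i\mu_jt}+\bar be^{i\mu_jt}+b_0e^{-t/\tau}.
\]
It does not depend on $\varepsilon$ or $\delta$, and $b\ne0$ because $\tau\xi^0_t+\xi^0\not\equiv0$. Solutions of the homogeneous equation are bounded for $t\ge0$, together with their derivatives. Variation of constants therefore gives $|\xi_t-\xi^0_t|\lesssim(\varepsilon+\delta)T\le c_0$ on $[0,T]$. The integral
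\[
P(t)=\int_0^te^{i\mu_js}\xi^0_t(s)\dd s=-i\mu_jbt+O(1)
\]
does not vanish identically on $[0,1]$. Hence there is $c_1>0$ with $\max_{[0,T]}|P|\ge c_1T$ for all $T\ge1$. If $c_0$ is small enough, the left-hand side of \eqref{mode} is then at least $\frac12c_1\varepsilon\delta T$. Since $MT\le1$, we obtain $\varepsilon\delta T\lesssim\err(T)$.
\end{proof}

\section*{Discussion and outlook}
For fixed relaxation time and data satisfying ($A_2$), Theorem~\ref{Thm:Limit} identifies the order of the inviscid error on the whole existence interval of the limit. It also explains the loss of a derivative in the linear rate: by \eqref{mainretimed}, this loss comes entirely from the difference between the propagation speeds $c$ and $\lambda_\delta c$.

Some questions are not settled here. We have not shown that the conditions in ($A_2$) beyond finite energy are necessary for well-posedness. For the JMGT--Kuznetsov equation with $d=3$, they restrict the characterization of rates to exponents $\vartheta>1/2$. Lindblad's counterexamples for second-order wave equations \cite{Lindblad} suggest that some regularity beyond $H^2\times H^1\times L^2$ is needed in that case. We do not claim that the time range in Theorem~\ref{Thm:Long} is maximal. Finally, Theorem~\ref{Thm:Limit} gives $\liminf_{\delta\to0^+}T_\delta\ge T_0$, and we leave open whether $T_\delta\to T_0$ when $T_0$ is finite.

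\end{document}
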